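# Local Thermalization of Nonlinear Chains with Correlated Disorder: A Proof at Strong Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kottos and Shapiro found numerically that correlations in a random potential help the discrete nonlinear Schrödinger chain to thermalize, even at fixed effective disorder. We prove such an effect for their two ensembles in the limit of strong disorder $W$, at any repulsive nonlinearity and positive temperature, uniformly in the chain length. We measure the mean square distance between the time histogram of a site norm and its grand canonical distribution. For correlation length $\zeta$, this distance falls below a constant times $\ln\zeta/\zeta$ on the low-energy sites, and the bound holds at all later times. It is optimal up to the logarithm. For $\zeta\gg W$ the high-energy sites thermalize too. With uncorrelated disorder, a positive fraction of the sites keep their entire memory for any time polynomial in $W$.

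***Introduction –*** The discrete nonlinear Schrödinger equation (DNLSE) with a random potential is a standard model for the competition between Anderson localization and interactions. When all sites are excited, one asks whether each of them samples the grand canonical distribution (GCD). Kottos and Shapiro [1] simulated two ensembles with matched linear localization. Low-energy sites thermalized in the correlated ensemble but not in the uncorrelated one. They suggested an explanation based on Basko's resonant triples [2].

Later studies of finite-time averages and thermalization rates have been numerical or based on scaling arguments [3,4]. Rigorous work on disordered anharmonic chains shows that relaxation is slower than any power of a small parameter [5,6]. Agreement between time averages and thermal averages has been derived for harmonic systems [7–9]. It is also known that a condensate screens a smooth potential, and that its excitations localize differently from bare particles [10,11]. We know of no proof of thermalization, even approximate, in a nonlinear chain whose linear modes are localized.

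Here we give such a proof. It concerns the full distribution of a site norm, has an explicit error, and holds for arbitrarily long times. We combine screening with harmonic dephasing over a short time interval. Invariance of the GCD then extends the estimate to all longer intervals of the exact dynamics.

***Model –*** We consider

$$
i\dot\psi_n=\epsilon_n\psi_n-\psi_{n+1}-\psi_{n-1}+\chi|\psi_n|^2\psi_n,\qquad 1\le n\le N, \tag{1}
$$

with open ends. The energy $\mathcal H$ and norm $\mathcal N$ are conserved, so the GCD $\propto e^{-\beta(\mathcal H-\mu\mathcal N)}$ is invariant. We write $\langle\cdot\rangle$ for its average, $\|\cdot\|_p$ for its $L^p$ norm, and $\mathbb E$ for the disorder average.

Let $\epsilon_n=W\xi_n$, and let the $u_i$ be independent and uniform on $[-1,1]$. Keeping the labels of Ref. [1], we study:

- **(B)** Uncorrelated disorder, $\xi_n=u_n$.
- **(C)** Correlated disorder, $\xi_n=\sum_{i\in\mathbb Z}G(n-i)u_i$, where $G(x)\propto e^{-2x^2/\zeta^2}$, $\sum_iG(i)^2=1$ and $\zeta\ge1$. This is the long-chain form of the convolution in Ref. [1].

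We fix $\chi>0$, $T=1/\beta>0$ and $\mu_0=\mu/W\in(-1,1)$, and take $W$ large. Set $A_n=\mu-\epsilon_n$. A site is *low* if $A_n>0$ and *high* if $A_n<0$. The low sites carry asymptotically all the norm. Their nonlinear frequency shift is comparable to $W$, as it was for the low-energy sites in Ref. [1].

Rescaling $\psi$ sets $\chi=1$ and replaces $T$ by $\chi T$. With $I_n=|\psi_n|^2$ and $r_n=\arg(\psi_n^*\psi_{n+1})$, the function $\mathcal H-\mu\mathcal N$ equals, up to a constant,

$$
K=\tfrac12\sum_n(I_n-A_n)^2-2\sum_n\sqrt{I_nI_{n+1}}\cos r_n . \tag{2}
$$

We use $K$ as the Hamiltonian, which changes only the global phase.

In case (C), fix $R\ge2$. Call $n$ *$R$-regular* if it lies farther than $\zeta$ from the ends, $|A_m|\le RW\zeta$ for all $m$, and

$$
A_m=W a\!\left(\frac{m-n}{\zeta}\right)\quad(|m-n|\le\zeta),\qquad \|a\|_{C^8[-1,1]}\le R,\qquad |a(0)|\ge\frac1R .
$$

A bulk site is $R$-regular with probability at least $1-C/R$, uniformly in $\zeta$. Indeed, $|\xi_m|\le C\sqrt\zeta$. Each derivative of $a(x)=\mu_0-\sum_iG(n-i+\zeta x)u_i$ has bounded second moment, so Sobolev's and Markov's inequalities control its $C^8$ norm. Finally, $\xi_n$ is log-concave with variance $1/3$, so its density is uniformly bounded. Constants below may depend on $R$ and $\beta$, but never on $N$, $W$ or $t$.

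***Theory –*** Let $F$ be the distribution function of $I_n$ in the GCD. Let $F_t(x)=t^{-1}\int_0^t\mathbf 1\{I_n(s)\le x\}\,ds$ be the cumulative histogram along one trajectory. For initial data drawn from the GCD, define the *memory*

$$
M_n(t)=\frac{\big\langle\int(F_t-F)^2dx\big\rangle}{\int F(1-F)\,dx}
=1-\frac{t^{-2}\int_0^t\!\int_0^t\langle|I_n(s)-I_n(s')|\rangle\,ds\,ds'}{\langle|I_n-I_n'|\rangle}. \tag{3}
$$

Here $I_n'$ is an independent copy of $I_n$. The second form follows by expanding the square and using $|I-I'|=\int(\mathbf 1\{I\le x\}-\mathbf 1\{I'\le x\})^2dx$.

Thus $0\le M_n\le1$. A frozen site has $M_n=1$, and a site that samples the GCD has $M_n=0$. The memory is unchanged by shifting or rescaling $I_n$. For a nonequilibrium ensemble with density at most $\rho$ relative to the GCD, the first ratio in (3) is at most $\rho M_n(t)$.

As in the mean ergodic theorem, divide $[0,t]$ into $\lceil t/t_0\rceil$ equal intervals. The triangle inequality and stationarity give

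$$
M_n(t)\le\sup_{t_0/2\le t'\le t_0}M_n(t')\qquad\text{for all }t\ge t_0 . \tag{4}
$$

We need two facts about the GCD.

**Lemma 1.** *For every finite $p\ge1$,*

$$
\|\psi_m\|_p\le C_p\sum_i2^{-|m-i|}\big(1+|A_i|^{1/2}\big). \tag{5}
$$

*Suppose that $|A_m|\ge W/C$ and $\|\psi_{m\pm1}\|_p=O(\sqrt W)$ for all $p$. Then, in every $L^p$, $I_m-A_m=O(1)$ if $m$ is low, and $I_m=O(1/W)$ if $m$ is high. For two adjacent low sites of this kind, $r_m=O(W^{-1/2})$.*

*Proof.* Given the phases and the other amplitudes, $I_m$ has density proportional to $e^{-\beta U}$, where

$$
U(I)=\tfrac12(I-A_m)^2-2f\sqrt I,\qquad f=|\psi_{m-1}|\cos r_{m-1}+|\psi_{m+1}|\cos r_m . \tag{6}
$$

For $I\ge|A_m|+1+|f|^{2/3}$ we have $U'\ge1$, so the tail beyond this point is exponential. Since $|f|^{1/3}\le C+|f|/4$,

$$
\|\psi_m\|_p\le |A_m|^{1/2}+C_p+\tfrac14\big(\|\psi_{m-1}\|_p+\|\psi_{m+1}\|_p\big).
$$

Iteration gives (5).

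At a high site, $U'\ge|A_m|/2$ for $I\ge4f^2/A_m^2$, which gives $I_m=O(1/W)$. At a low site, put $Y=I-A_m$ and $b=2|f|/\sqrt{A_m}$. Then $|U(I)-U(A_m)-Y^2/2|\le b|Y|$. The conditional $p$th moment of $Y$ is therefore at most $C_p(1+b)^p$.

Given all amplitudes, the $r_m$ are independent, with densities proportional to $\exp(2\beta\sqrt{I_mI_{m+1}}\cos r_m)$. Their conditional $p$th moments are at most $C_p(1+I_mI_{m+1})^{-p/4}$. This gives the last claim. ∎

For low sites, and bonds between low sites, introduce

$$
\sigma_m=\sum_{i=m\pm1,\ i\text{ low}}\sqrt{A_i/A_m},\qquad \kappa_m=\sqrt{A_mA_{m+1}},
$$

$$
x_m=\sqrt\beta\,(I_m-A_m-\sigma_m),\qquad y_m=\sqrt{2\beta\kappa_m}\;r_m .
$$

Now let $n$ be $R$-regular, and choose an integer $\ell\ge1$ with $\ell\le CW^{2/5}$ and $\ell+3\le\zeta/(2R^2)$. For $|m-n|\le\ell+3$, all $A_m$ have the same sign and $|A_m|\ge W/(2R)$. By (5), Lemma 1 applies to these sites. Define a vector $z$ as follows:

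- If $n$ is low, set $z_{2i}=x_{n+i}$ and $z_{2i+1}=y_{n+i}$, keeping the components $z_j$ with $|j|\le2\ell$.
- If $n$ is high, assume also $\ell\le C\zeta/W$, and set $z_j=\sqrt{\beta|A_n|}\,\psi_{n+j}$ for $|j|\le\ell$.

**Lemma 2.** *Let $\langle\cdot\rangle_G$ be the average over independent standard Gaussians, real in the low case and complex in the high case. If $0\le\mathcal O(z)\le C(1+|z|^2)$, then*

$$
\langle\mathcal O\rangle=\big(1+O(\ell W^{-9/10})\big)\langle\mathcal O\rangle_G+O(W^{-5}). \tag{7}
$$

*Proof.* Put $\delta=1/40$ and $Y_m=I_m-A_m$. In the low case, let $\mathcal T$ be the event that $|Y_m|\le W^\delta$ for $|m-n|\le\ell+1$, and $|r_m|\le W^{\delta-1/2}$ on the bonds between these sites. On $\mathcal T$,

$$
2\sqrt{I_mI_{m+1}}\cos r_m=2\kappa_m+Y_m\sqrt{\tfrac{A_{m+1}}{A_m}}+Y_{m+1}\sqrt{\tfrac{A_m}{A_{m+1}}}-\kappa_mr_m^2+O(W^{4\delta-1}).
$$

Summing and completing squares gives $\beta K=|z|^2/2+K_{\rm out}+O(\ell W^{-9/10})$, where $K_{\rm out}$ depends only on the remaining variables.

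In the high case, define $\mathcal T$ by $\beta|A_n|I_m\le W^{2\delta}$ for $|m-n|\le\ell+1$. Since $A_m/A_n=1+O(1/W)$, the same expansion holds with $|z|^2$ in place of $|z|^2/2$.

In both cases $\mathcal T$ is a product of a condition on $z$ and a condition on the remaining variables. Conditioned on $\mathcal T$, the density of $z$ is therefore a truncated Gaussian times $1+O(\ell W^{-9/10})$. By Lemma 1, the complement of $\mathcal T$ has probability smaller than any power of $1/W$. The same holds for the Gaussian tail. Cauchy–Schwarz now gives (7). ∎

Thus high sites have an exponential norm distribution, and low sites have a Gaussian one. On low sites the mean differs from the single-oscillator formula of Ref. [1] by $\sigma_m$, because neighboring phases are locked.

***Analysis –*** **(B)** We begin with a lower bound on the memory. It covers uncorrelated disorder and will also show that the correlated result is nearly optimal.

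**Theorem 1.** *Take ensemble (B), or (C) with fixed $\zeta$. Fix an integer $k\ge1$ and put $L=2k+4$. For almost every $\xi$ the following holds. Let $\Lambda$ be an interval whose first $L$ and last $L$ sites are high, and let $P$ be its set of low sites. Then, for $n\in P$ and uniformly in $N$,*

$$
\liminf_{W\to\infty}\ \inf_{t\le W^k}M_n(t)\ge\frac1{2|P|}. \tag{8}
$$

*If $|P|=1$, the limit equals $1$.*

*Proof.* We use a normal form, as in Ref. [5], followed by an inequality of Mazur type [12]. Constants here may depend on $\xi$, $\zeta$, $\Lambda$ and $k$. The sequence $\xi$ is bounded, so Lemma 1 applies throughout $\Lambda$.

Write the part of $K$ inside $\Lambda$ as $K_0+V+\text{const}$, with $K_0=\sum_{\rm high}|A_m|I_m$. Then $V$ is a polynomial, with $W$-independent coefficients, in the symbols $\psi_m$, $\psi_m^*$ and $Y_m=I_m-A_m$ ($m\in P$). Such polynomials are closed under the Poisson bracket.

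Each monomial is an eigenfunction of $\{K_0,\cdot\}$, with eigenvalue $\pm iW\sum_{\rm high}d_m(\xi_m-\mu_0)$. Here $d_m$ is the power of $\psi_m$ minus that of $\psi_m^*$. For $d\neq0$ this eigenvalue is almost surely nonzero, since $\sum d_m\xi_m$ is a nontrivial linear combination of the $u_i$. In case (C) this uses the linear independence of the translates of $G$.

Successive Lie transforms therefore reduce $K_0+\eta V$, as a formal series in $\eta$, to monomials with $d=0$. They preserve global phase invariance. Hence the normal form commutes with $Q_0=\sum_{m\in P}Y_m$. Transforming $Q_0$ back gives polynomials $Q_j$ such that

$$
\{K_0,Q_{j+1}\}+\{V,Q_j\}=0 .
$$

The coefficients of $Q_j$ are proportional to $W^{-j}$. A nonzero bracket requires overlapping supports, so $Q_j$ involves only sites within distance $j$ of $P$.

Give weight $1$ to $Y_m$ and to low-site amplitudes, and weight $1/2$ to high-site amplitudes. Then $K_0$ and $Q_0$ have weight $1$, and $V$ has weight at most $2$. A bracket lowers the sum of the weights by at least $1$. By induction, every term of order $\eta^j$ in the construction has weight at most $j+1$.

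By Lemma 1, a monomial of weight $w$ is $O(W^{w/2})$ in $L^2$. Thus $\|Q_j\|_2\le CW^{(1-j)/2}$ for $j\ge2$. Also $\|Q_1\|_2\le C/W$, because $Q_1$ consists of low–high hopping terms divided by energy differences.

The sum $\sum_{j<L}Q_j$ does not involve the end sites of $\Lambda$. Its time derivative is therefore $\{Q_{L-1},V\}$, whose $L^2$ norm is $O(W^{(3-L)/2})=O(W^{-k-1/2})$. By stationarity,

$$
\sup_{t\le W^k}\|Q_0(t)-Q_0(0)\|_2=O(W^{-1/2}). \tag{9}
$$

In (6), $f/\sqrt{A_m}\to\sigma_m$ in probability for $m\in P$. The conditional law of $x_m$, given all other variables, thus tends to the standard normal law $\Phi$. Consequently the $x_m$, $m\in P$, become independent standard Gaussians, and their moments converge. If $|P|=1$, equations (3) and (9) give $M_n\to1$.

In general, express the histograms in the variable $x_n$. Put $X=\sum_{m\in P}x_m$ and $\Delta=\int\Phi\,d(F_t-F)$. By (9), uniformly for $t\le W^k$,

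$$
\langle\Delta\,X(0)\rangle\to\int\Phi'^2=\frac1{2\sqrt\pi},\qquad\langle X^2\rangle\to|P|,\qquad\int F(1-F)\to\frac1{\sqrt\pi}.
$$

Integration by parts gives $\Delta^2\le\int\Phi'^2\cdot\int(F_t-F)^2$. Combining this with $\langle\Delta X\rangle^2\le\langle\Delta^2\rangle\langle X^2\rangle$ proves (8). ∎

In ensemble (B), a site is low with probability $q_0=(1+\mu_0)/2$. A fraction at least $q_0(1-q_0)^{4k+8}$ of the bulk sites therefore keep their entire memory up to time $W^k$.

**(C)** Before turning to correlated disorder, we check that the two ensembles have the same effective disorder to leading order.

Fix $N$, $\zeta$ and a typical $\xi$, and let $W\to\infty$ in the linear problem. By nondegenerate perturbation theory, the eigenvector centered at $j$ has size of order $W^{-|m-j|}$ at site $m$. A particle started at $n$ then has time-averaged intensity $W^{-2|m-n|+o(1)}$ at $m$, in both ensembles. Intensity profiles are the measure used in Ref. [1].

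There is also a comparison uniform in $\zeta$. The Thouless formula [13] gives the Lyapunov exponent as $\gamma(E)=\int\ln|E-E'|\,d\mathcal K(E')$, where $\mathcal K$ is the integrated density of states. Weyl's inequality couples $E'$ to $\epsilon_n$ so that $|E'-\epsilon_n|\le2$. Hence

$$
\frac1{2W}\int_{-W}^W\Big|\gamma(E)-\ln W-\mathbb E\ln|\xi_n-E/W|\Big|\,dE\le\frac{C\ln W}W .
$$

The expectation is bounded uniformly in $\zeta$. Thus $\gamma=\ln W+O(1)$ for most energies in both ensembles.

**Theorem 2.** *Let $n$ be $R$-regular, and put*

$$
\lambda=\begin{cases}\min\{t\sqrt W,\ \zeta,\ W^{2/5}\},&n\text{ low},\\[2pt] \min\{t,\ (\zeta/W)^{2/7},\ W^{2/5}\},&n\text{ high}.\end{cases}
$$

*Whenever $\lambda\ge2$,*

$$
M_n(t)\le C\,\frac{\ln\lambda}{\lambda}, \tag{10}
$$

*where $C$ depends only on $R$ and $\chi T$.*

In particular, typical low sites thermalize as $W$, $\zeta$ and $t\sqrt W$ tend to infinity. If $W$, $t$ and $\zeta/W$ tend to infinity, then $\mathbb EM_n(t)\to0$ for every bulk site.

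Since $M_n\le1$, we may assume that $\lambda$ is large. By (4), it suffices to treat averaging times $\tau/\sqrt W$ for low sites and $\tau$ for high sites, with $c_1\lambda/2\le\tau\le c_1\lambda$. Here $c_1$ is a small constant. We take $\ell=\lceil C_1\tau\rceil$, choosing first $C_1$ large and then $c_1$ small, so that Lemma 2 applies. Write

$$
[g]_\tau=\tau^{-2}\int_0^\tau\!\!\int_0^\tau g(s-s')\,ds\,ds'.
$$

*Proof for low sites.* Let $J_m=2\,\mathrm{Im}\,\psi_m^*\psi_{m+1}$ and $\omega_m=I_m-A_m$. The exact equations are $\dot I_m=J_{m-1}-J_m$ and

$$
\dot J_m=2(\omega_m-\omega_{m+1})\,\mathrm{Re}\,\psi_m^*\psi_{m+1}
+2\,\mathrm{Re}\big(\psi_m^*\psi_{m+2}-\psi_{m-1}^*\psi_{m+1}+I_m-I_{m+1}\big).
$$

By Lemma 1, $\mathrm{Re}\,\psi_m^*\psi_i=\sqrt{A_mA_i}+O(1)$ in every $L^p$ for $|m-i|\le2$. Insert $\omega_m=\sigma_m+x_m/\sqrt\beta$. The deterministic terms cancel, because

$$
(\sigma_m-\sigma_{m+1})\kappa_m=\sqrt{A_{m-1}A_{m+1}}+A_{m+1}-A_m-\sqrt{A_mA_{m+2}} .
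$$

We obtain $\dot J_m=2\kappa_m(x_m-x_{m+1})/\sqrt\beta+O(1)$. Lemma 1 also gives $\sqrt{\beta/(2\kappa_m)}\,J_m=y_m+O(1/W)$.

Let $\tilde z$ be $z$ with each $y_m$ replaced by this normalized current, extended by zero for $|j|>2\ell$. In the time $s=t\sqrt W$,

$$
\frac{d\tilde z}{ds}=\mathcal D\tilde z+\mathcal E,\qquad(\mathcal Dz)_j=b_{j-1}z_{j-1}-b_jz_{j+1},\qquad b_{2i}=b_{2i+1}=\sqrt{2\kappa_{n+i}/W}. \tag{11}
$$

To define $\mathcal D$ on all of $\mathbb Z$, extend $\alpha(x)=\sqrt{2a(x)}$ from $|x|\le1/(2R^2)$ to the real line. We take it bounded below, bounded in $C^8$, and constant for $|x|\ge1$. Outside the window, set $b_{2i}=b_{2i+1}=\alpha((i+\frac12)/\zeta)$.

By stationarity, at every time $\|\mathcal E_j\|_2\le C/W$ for $|j|<2\ell$. The components with $|j|=2\ell$ or $2\ell+1$ are $O(1)$, and the others vanish.

The matrix $\mathcal U(s)=e^{s\mathcal D}$ is orthogonal. Its power series gives $|\mathcal U_{0j}(s)|\le2(Cs/|j|)^{|j|}$ for $|j|\ge2Cs$. Duhamel's formula yields, for $s\le\tau$ and any admissible $\ell\ge C_1\tau$,

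$$
\Big\|x_n(s)-\sum_{|j|\le2\ell}\mathcal U_{0j}(s)z_j(0)\Big\|_2\le C\tau\Big[\frac{\sqrt\ell}W+\Big(\frac{C\tau}{\ell}\Big)^{2\ell}\Big]. \tag{12}
$$

For our choice of $\ell$ this is $O(1/\tau)$, because $\tau\le W^{2/5}$. The error in Lemma 2 is also $O(1/\tau)$. With $c(s)=\mathcal U_{00}(s)$, a Gaussian integral gives

$$
\langle|x_n(s)-x_n(0)|\rangle=\frac2{\sqrt\pi}\sqrt{1-c(s)}+O(1/\tau).
$$

Applying Lemma 2 to each copy gives $\langle|x_n-x_n'|\rangle=2/\sqrt\pi+O(1/\tau)$. Therefore

$$
M_n(\tau/\sqrt W)=\big[1-\sqrt{1-c}\,\big]_\tau+O(1/\tau)\le\tfrac12[c]_\tau+\tfrac12[c^2]_\tau+O(1/\tau). \tag{13}
$$

The inequality follows from $(1-c)(2+c)^2\le4$ on $[-1,1]$. The next lemma completes the proof for low sites.

**Lemma 3.** *For $2\le\tau\le c_1\zeta$, we have $[c]_\tau\le C/\tau$ and $[c^2]_\tau\le C\ln\tau/\tau$.*

*Proof.* Let $e_0$ be the unit vector at the origin and $\ell_0=\lceil\tau\rceil$. Define $v_{2i+1}=(1-(i+1)/\ell_0)/b_{2i}$ for $0\le i<\ell_0$, with all other components zero. Then $e_0+\mathcal Dv$ equals $1/\ell_0$ on $\ell_0$ sites and vanishes elsewhere. Hence

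$$
[c]_\tau^{1/2}=\Big|\frac1\tau\int_0^\tau \mathcal U(s)e_0\,ds\Big|\le\ell_0^{-1/2}+\frac{2|v|}\tau\le\frac C{\sqrt\tau}.
$$

For the second bound, the substitution $z_j=i^jw_j$ turns $\mathcal D$ into $-iD$, where $D$ is the symmetric hopping matrix with entries $b_j$. Put $h=1/(2\zeta)$, and let $D'$ have the smooth entries $\alpha(h(j+\frac12))$. Then $\|D-D'\|\le Ch\le C/\tau$.

Let $\nu$ be the spectral measure of $D$ at $e_0$, and let $\nu_i=\nu([i/\tau,(i+1)/\tau))$. Primes denote the same objects for $D'$. We have

$$
[c^2]_\tau=\iint\operatorname{sinc}^2\frac{\tau(E-E')}2\,d\nu(E)\,d\nu(E')\asymp\sum_i\nu_i^2,
$$

and likewise for $c'(s)=(e^{-isD'})_{00}$. For real $E$,

$$
1+\tau^2(D'-E)^2\le C\big(1+\tau^2(D-E)^2\big).
$$

Inverting at $E=i/\tau$ gives $\nu_i\le C\sum_{j}\nu'_j/(1+(i-j)^2)$. Young's inequality then gives $[c^2]_\tau\le C[|c'|^2]_\tau$. It remains to show that $|c'(s)|\le Cs^{-1/2}$ for $1\le s\le c_1\zeta$.

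We use a standard semiclassical construction, as in Ref. [14]. Set $\theta=hs$ and

$$
w_j(s)=\frac1{2\pi}\int_{-\pi}^{\pi}\Gamma(\theta,hj,q)\,e^{iS(\theta,hj,q)/h}\,dq .
$$

The functions $S(\theta,x,q)$ and $\Gamma(\theta,x,q)$ solve

$$
S_\theta=-2\alpha\cos S_x,\qquad \Gamma_\theta=2\alpha\sin S_x\,\Gamma_x+(\alpha\sin S_x)_x\,\Gamma,
$$

with $S=xq$ and $\Gamma=1$ at $\theta=0$. For small $\theta$, the method of characteristics gives solutions with uniform derivative bounds. Also $w(0)=e_0$.

Taylor expansion shows that these two equations cancel orders $1$ and $h$ in $(i\partial_s-D')w$. The residual is thus $O(h^2)$ at each site. It vanishes outside $O(1/h)$ sites, because there $\alpha$ is constant along the characteristics and the ansatz is exact. Its Euclidean norm is $O(h^{3/2})$, so

$$
|c'(s)-w_0(s)|\le Csh^{3/2}\le Cs^{-1/2}.
$$

At $x=0$ the phase is $s\Psi(q)$, where $\Psi=-2\alpha(0)\cos q+O(\theta)$ in $C^2$. The integration range splits into finitely many intervals on which $|\Psi'|$ or $|\Psi''|$ is bounded below. Integration by parts gives $O(1/s)$ on the former. Van der Corput's lemma [15] gives $O(s^{-1/2})$ on the latter. ∎

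*Proof for high sites.* After removing the common phase $e^{-i|A_n|t}$,

$$
i\dot z_j=-z_{j+1}-z_{j-1}+\mathcal E_j,\qquad\|\mathcal E_j\|_2\le C\Big(\frac1W+\frac{W\ell}\zeta\Big)\qquad(|j|<\ell).
$$

The truncation errors at the window ends are $O(1)$, as before. The free propagator is $i^j\mathcal J_j(2t)$, where $\mathcal J_j$ is a Bessel function. The argument for (12) gives an error

$$
C\big(\tau^{3/2}/W+\tau^{5/2}W/\zeta+\tau e^{-\ell}\big)=O(1/\tau).
$$

Let $z,z'$ be standard complex Gaussians with correlation $c$. The Hermitian form $|z|^2-|z'|^2$ has eigenvalues $\pm\sqrt{1-|c|^2}$, so its mean absolute value is $\sqrt{1-|c|^2}$. Lemma 2 and (3) give

$$
M_n(\tau)=\Big[1-\sqrt{1-\mathcal J_0(2\,\cdot)^2}\Big]_\tau+O(1/\tau)\le C\frac{\ln\tau}\tau .
$$

This completes the proof of Theorem 2. ∎

The dependence on $\zeta$ for low sites is optimal up to the logarithm. As $\zeta\to\infty$, the process $\mu_0-a(x)$ converges in law, locally uniformly, to a smooth, stationary, ergodic Gaussian process. That process is unbounded above. Given $\delta>0$, with probability at least $1-\delta$ there are therefore high stretches of length $\zeta/C_\delta$ within distance $C_\delta\zeta$ on both sides of $n$.

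Theorem 1 then applies with $|P|\le2C_\delta\zeta$, once $\zeta\ge C_\delta L$. Fix $k$ and a sufficiently large $\zeta$, and condition on $n$ being low. With probability at least $1-C\delta$, for all sufficiently large $W$,

$$
\frac{1}{C_\delta'\,\zeta}\le M_n(t)\le C_\delta'\,\frac{\ln\zeta}\zeta\qquad\text{for }\ \frac\zeta{\sqrt W}\le t\le W^k . \tag{14}
$$

The upper bound continues to hold for all $t>W^k$.

Finally, consider a preparation that is neither Gaussian nor at temperature $T$. Fix two bounded, compactly supported probability densities with mean zero and variances $v_x$ and $v_y$. Around a low $R$-regular site, draw the $z_j$, $|j|\le2\ell$, independently, using the first density for the $x_m$ and the second for the $y_m$. Draw the rest of the chain from the GCD conditioned on these values. Small $v_y$ means random amplitudes with nearly equal phases.

**Theorem 3.** *Let $W,\zeta\to\infty$, then $\ell\to\infty$, and then $\tau\to\infty$. The cumulative histogram of $x_n$ over $0\le t\le\tau/\sqrt W$ converges uniformly, in probability, to the centered normal law with variance $\bar v=(v_x+v_y)/2$.*

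By Lemma 2, this is the limiting GCD at the new temperature $\bar vT$.

*Proof.* The proof of Lemma 2 shows that, for large $W$, the equilibrium density of $z$ is at least half the Gaussian density on any fixed compact set. The prepared ensemble therefore has density at most $C^\ell$ relative to the GCD. The right side of (12), multiplied by $C^\ell$, vanishes in the first two limits.

Pass to a subsequence on which $\alpha(0)$ converges, and put $u=2\alpha(0)s$. In those two limits, $x_n(s)$ becomes $\sum_j\mathcal J_{-j}(u)z_j$. By the Bessel addition formula, its covariance at two times is

$$
\bar v\,\mathcal J_0(u-u')+\tfrac12(v_x-v_y)\,\mathcal J_0(u+u').
$$

The remaining step is the classical one for harmonic chains [8]. Since $\sup_j|\mathcal J_j(u)|\to0$, Lindeberg's theorem applies. As $u$, $u'$ and $|u-u'|$ grow, the two values become independent $N(0,\bar v)$ variables. Time averages of bounded Lipschitz functions thus converge in mean square to their Gaussian expectations. The limiting distribution function is continuous, so the histograms converge uniformly in probability. ∎

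***Conclusions –*** We proved that correlations produce local thermalization at fixed effective disorder, and we determined the residual memory of low sites up to a logarithm. In this regime the mechanism is nonlinear screening. It locks the frequencies of all oscillators in a valley of the potential. Their fluctuations then propagate as phonons over about $\zeta$ sites, even when each linear eigenmode occupies a single site. Uncorrelated disorder leaves only small valleys, whose norm remains trapped.

The results have three limits:

- They are asymptotic in $W$, at fixed $T$ and with $\mu$ proportional to $W$. They do not cover the particular simulations of Ref. [1], which used $W=6,7$ and nearly uniform initial amplitudes.
- The bound for all times requires initial data drawn from the GCD, or from an ensemble with bounded relative density. Theorem 3 treats extended nonequilibrium data over finite rescaled times, with the mean density profile already screened.
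- They concern single-site distributions. They do not establish ergodicity of the chain or equilibration between different valleys.
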